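\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,times}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}}

\title{{\sc Optimal Mediation with a Small Conflict of Interest}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mediator can improve on cheap talk, but the best mediator in the Crawford--Sobel model is known only in special cases, chiefly a uniform state with quadratic losses. We solve the problem to first order in the sender's bias, for all smooth preferences and all smooth positive densities on an interval. The least loss is asymptotic to the bias times the value of an explicit linear program. It is approached by mediators that reveal the state almost exactly and use rare, large errors as a lying cost. For given preferences, cheap talk is first-order efficient under at most one prior, which is uniform when losses are quadratic. With quadratic losses and a decreasing log-convex density, the solution is in closed form, and mediation can reduce the loss by an arbitrarily large factor.
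\end{abstract}

\section{Introduction}

Can an intermediary improve advice by occasionally passing on a message that it knows to be badly wrong? In the model of Crawford and Sobel (1982), a biased expert who speaks directly to a decision-maker is credible only if she is vague. A mediator has more freedom, because it can listen in private and randomize what it recommends. Goltsman, H\"orner, Pavlov and Squintani (2009) found the best mediator for a uniform state and quadratic losses. Their answer suggests that mediation hardly matters when the bias $b$ is small: the least expected loss is $b(1-b)/3$, while direct talk loses $b/3+O(b^2)$. Their argument rests on an identity that is special to this example. For general priors and preferences, the value of optimal mediation has remained open, and to our knowledge even its leading term has not been determined.

This paper determines the leading term, together with mediators that attain it. The state is distributed on an interval, and preferences are those of Crawford and Sobel. Apart from smoothness and a positive density, we assume no functional form. We allow every mediator, so the lower bound also covers multi-round conversation and noisy channels.

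There are three main results. First, the least loss is $\kappa b+o(b)$, where $\kappa$ is the value of a linear program in one unknown function of the state. The mediators that approach this value do not partition the states. They recommend nearly the right action most of the time, and they discourage exaggeration with a small chance of a very wrong recommendation.

Second, the uniform-quadratic example is exceptional. For any given preferences, there is at most one prior under which cheap talk matches mediation to first order. Under every other prior, a mediator removes a fixed fraction of the loss, however small the bias. Any such gain must come from errors whose size stays bounded away from zero.

Third, with quadratic losses we solve the program in closed form for a class of priors that includes all decreasing log-convex densities. For these priors, $\kappa=2\E[\theta(1-\theta)]$, and the mediator errs only by recommending the highest action. The ratio of the cheap-talk loss to the mediated loss is unbounded over the class. Moreover, garbling messages at a common rate, which is optimal in the uniform-quadratic example, is in general no longer optimal.

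Our use of rare errors resembles the lying cost of Bertomeu and Cheynel (2026). They divide a sender's disutility into a deception cost, tied to the beliefs she induces, and a lying cost, tied to the gap between her message and a benchmark that moves with the state. The lying cost supports separating messages where the deception cost alone supports only partitions. They then compare the price of the two arrangements as the weight on deception grows, which is the small-bias limit of cheap talk. Their lying cost is imposed from outside, and they do not consider mediators. We make a similar comparison, but require the mediator to build the lying cost out of the receiver's own actions. The difficulty is that the receiver must still be willing to obey.

Our analysis also relates to work on costly signals and on mediation. Separation through lying costs or burned money appears in Austen-Smith and Banks (2000), Kartik, Ottaviani and Squintani (2007) and Kartik (2009). The use of risk as a substitute for transfers appears in Goltsman et al.\ (2009) and Kov\'a\v{c} and Mylovanov (2009). In the uniform-quadratic example, the mediated optimum can be reached by conversation when $b\le 1/8$ (Krishna and Morgan 2004; Goltsman et al.\ 2009), by noise (Blume, Board and Kawamura 2007), or by a biased intermediary (Ivanov 2010). Outside that example, Mitusch and Strausz (2005) study two states, and Ivanov (2014) gives a condition under which mediation beats no communication. Dai and Merotto (2026) ask when mediated communication is possible in linear-quadratic games. Multipliers on incentive constraints are a standard tool in this area (see, e.g., Salamanca 2021).

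Two earlier contributions are closest to ours. The first is the identity of Goltsman et al.\ (2009) that links ex ante welfare to the payoff of the lowest type. Our Lemma~\ref{lem:id} replaces it with a family of approximate identities, and Proposition~\ref{prop:main} shows that this family is rich enough to give the exact leading term in every smooth model. The second is Dilm\'e (2022), who, following the convergence result of Spector (2000), approximates \emph{unmediated} equilibria under a small bias. Our Lemma~\ref{lem:cs} is a result of that kind, and we include it only as a benchmark. We do not determine the optimal mediator at a fixed positive bias.

\section{The Model}

\subsection{Model setup}

A sender (she) observes a state $\theta\in[0,1]$ with density $f$. A receiver (he) chooses an action $a\in\mathbb{R}$ and suffers the loss $\ell(a,\theta)$. The sender's loss is
\begin{equation}\label{eq:loss}
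\ell^b(a,\theta)=\underbrace{\ell(a,\theta)}_{\text{(i) common loss}}-\underbrace{b\,v(a,\theta,b)}_{\text{(ii) conflict of interest}},
\end{equation}
where $b>0$ is her bias. The functions $f$, $\ell$ and $v$ are infinitely differentiable, and $f>0$ on $[0,1]$. As in Crawford and Sobel (1982), each player has an ideal action in each state, $\ell_{aa}>0>\ell_{a\theta}$, and the same inequalities hold for $\ell^b$. Subscripts $a$ and $\theta$ denote partial derivatives.

We label each state by the receiver's ideal action, so that $\ell_a(\theta,\theta)=0$. Subtracting functions of the state, we also set $\ell(\theta,\theta)=v(\theta,\theta,b)=0$. The sender prefers higher actions:
\[
\beta(\theta)\equiv v_a(\theta,\theta,0)>0\qquad\text{for all }\theta\in[0,1].
\]
By \emph{quadratic loss} we mean $\ell=(a-\theta)^2$ and $\ell^b=(a-\theta-b)^2-b^2$, in which case $\beta=2$.

The sender privately makes a report $r$ to a mediator, who draws a recommended action from a distribution $\pi_r$. By the revelation principle (Myerson 1982; Forges 1986), we may take reports to be states and require honesty and obedience. No belief justifies an action outside $[0,1]$, so recommendations lie in that interval.

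\begin{definition}
A communication equilibrium is a measurable family $(\pi_r)_{r\in[0,1]}$ of probability distributions on $[0,1]$ such that
\begin{enumerate}
\item[(i)] for every $\theta$, the report $r=\theta$ minimizes $\int\ell^b(a,\theta)\,\pi_r(da)$; and
\item[(ii)] when $\theta\sim f$ and $a\sim\pi_\theta$, we have $\E[\ell_a(a,\theta)\mid a]=0$ almost surely.
\end{enumerate}
\end{definition}

Since $\ell$ is convex in $a$, condition (ii) says that the recommendation is optimal for the receiver. For a given equilibrium, write
\[
L\equiv\E[\ell(a,\theta)],\qquad C(\theta)\equiv\int\ell^b(a,\theta)\,\pi_\theta(da)
\]
for the receiver's expected loss and the loss of type $\theta$. Let $V(b)$ be the infimum of $L$ over communication equilibria. Let $V_0(b)\ge V(b)$ be its infimum over the equilibria of the unmediated game, which are finite interval partitions. The sender's expected loss is $L+O(b\sqrt L)$, so the two players agree on the objective to first order.

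\subsection{A separating mediator}

An example shows how a mediator can create a lying cost. Suppose that it repeats the report $r$ with probability $1-q(r)$, and otherwise recommends a fixed high action $a^*$. Type $\theta$ then expects to lose
\begin{equation}\label{eq:split}
W(r,\theta)=\underbrace{\ell^b(r,\theta)}_{\text{loss if believed}}+\underbrace{q(r)\big[\ell^b(a^*,\theta)-\ell^b(r,\theta)\big]}_{\text{lying cost}}.
\end{equation}
If $q$ is increasing, a higher report brings a greater risk of $a^*$, and this risk hurts low types most. The receiver obeys $a^*$ provided that enough high types are also sent there.

\begin{proposition}\label{prop:top}
Suppose that losses are quadratic and $2b<\E[\theta]$. There exists $t\in(0,1-2b)$ such that the mediator with $a^*=t+2b$ and
\begin{equation}\label{eq:q}
q(r)=\frac{2b\,r}{t\,(a^*-r)}\ \text{ for } r\le t,\qquad q(r)=1\ \text{ for } r>t,
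\end{equation}
is a communication equilibrium. Its loss is $L=2b\,\E[\theta(1-\theta)]+O(b^{3/2})$.
\end{proposition}

Below the top action, this mediator conveys the state exactly. Sustaining separation with burned money would cost the sender $2b\,\E[\theta]$. The lottery is cheaper because, like the lying cost of Bertomeu and Cheynel (2026), its burden depends on the true state. The mediator could, however, send any state to any action, and the next section asks which errors are best.

\section{Analysis}

\subsection{Preliminaries}

By Taylor's formula, $\ell(a,\theta)=(a-\theta)^2e^{m(a,\theta)}$ for a smooth function $m$. For $\mu\in C^1[0,1]$, let $\mu[a,\theta]\equiv(\mu(a)-\mu(\theta))/(a-\theta)$, with $\mu[\theta,\theta]\equiv\mu'(\theta)$. Define
\begin{align}
\A\mu(a,\theta)&\equiv-\frac{(\mu f)'(\theta)}{f(\theta)}-\frac{\mu(\theta)\ell_\theta(a,\theta)+\mu(a)\ell_a(a,\theta)}{\ell(a,\theta)}\label{eq:A1}\\
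&=-\mu'(\theta)-2\mu[a,\theta]-\Big(\frac{f'(\theta)}{f(\theta)}+m_\theta(a,\theta)\Big)\mu(\theta)-m_a(a,\theta)\,\mu(a).\label{eq:A2}
\end{align}
The second expression shows that $\A\mu$ extends continuously to $[0,1]^2$. With quadratic loss, $m=0$.

The function $\mu$ is a shadow price on both honesty and obedience. At these prices, $\A\mu(a,\theta)$ measures the discipline obtained per unit of loss from recommending $a$ in state $\theta$. The following lemma says that the discipline obtained must cover the sender's incentive to exaggerate.

\begin{lemma}\label{lem:id}
For every $\mu\in C^1[0,1]$, every communication equilibrium satisfies
\begin{equation}\label{eq:id}
\E[\ell\,\A\mu]=b\int_0^1\mu\beta f\,d\theta+\mu(0)f(0)C(0)-\mu(1)f(1)C(1)+O\big(b\sqrt L+b^2\big),
\end{equation}
and $C(\theta)\ge-O(b^2)$ for all $\theta$. The implied constants depend only on $\mu$, $f$, $\ell$ and $v$.
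\end{lemma}

With a uniform prior, quadratic loss and $\mu=(1-\theta)/3$, we have $\A\mu\equiv1$. All errors are then equally productive, which explains why so many protocols perform alike in that example.

\subsection{The value of mediation}

If no error yields more than one unit of discipline per unit of loss, then \eqref{eq:id} bounds $L$ from below. Accordingly, let
\begin{equation}\label{eq:LP}
\begin{gathered}
\M\equiv\big\{\mu\in C^1[0,1]:\ \mu(0)\ge0\ge\mu(1),\ \ \A\mu\le1\text{ on }[0,1]^2\big\},\\
\kappa\equiv\sup_{\mu\in\M}\int_0^1\mu\beta f\,d\theta.
\end{gathered}
\end{equation}
Our main result is that the best of these bounds is attained in the limit.

\begin{proposition}\label{prop:main}
The value $\kappa$ is positive and finite, and:
\begin{itemize}
\item[(i)] $V(b)/b\to\kappa$ as $b\to0$.
\item[(ii)] For every $\eta>0$, there are communication equilibria, one for each small $b$, with $L\le(\kappa+\eta)b$ and in which each fixed type $\theta<1$ receives a recommendation within $O(b)$ of $\theta$ with probability $1-O(b)$.
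\end{itemize}
\end{proposition}

The lower bound uses only local honesty constraints, whereas the mediators in part (ii) satisfy all constraints exactly. They combine two devices. The first relabels a report as some other state, with a probability of order $b$, and recommends the action that is optimal given the label. This preserves obedience but may destroy honesty. The second is the lottery in \eqref{eq:split}, with $q$ chosen to restore honesty. The only remaining requirement is that $q$ be nonnegative, and the multiplier on that requirement yields a nearly optimal $\mu$ in \eqref{eq:LP}.

\subsection{Mediation versus cheap talk}

Fine partitions make only small errors. Their loss is therefore governed by the constraint in \eqref{eq:LP} on the diagonal $a=\theta$. Let $g(\theta)\equiv f(\theta)\ell_{aa}(\theta,\theta)$. The solution of $\A\mu(\theta,\theta)=1$ with $\mu(1)=0$, and its value, are
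\begin{equation}\label{eq:mu0}
\mu_0(\theta)\equiv\frac{1}{3\,g(\theta)^{1/3}}\int_\theta^1g(u)^{1/3}du,\qquad\kappa_0\equiv\int_0^1\mu_0\beta f\,d\theta.
\end{equation}

\begin{lemma}\label{lem:cs}
As $b\to0$, $V_0(b)/b\to\kappa_0$.
\end{lemma}

Cheap talk is efficient to first order only if no large error is more productive than a small one. This is a demanding condition, because it must hold for errors in both directions.

\begin{proposition}\label{prop:gap}
We have $\kappa\le\kappa_0$, and:
\begin{itemize}
\item[(i)] $\kappa=\kappa_0$ if and only if $\A\mu_0\le1$ on $[0,1]^2$.
\item[(ii)] For each loss function $\ell$, there is at most one density $f$ for which $\kappa=\kappa_0$.
\item[(iii)] If $\ell(a,\theta)=H(a-\theta)$ with $H$ even, then $\kappa=\kappa_0$ if and only if $f$ is uniform and $xH'(x)\le2H(x)$ for all $x\in(0,1]$.
\end{itemize}
In particular, with quadratic loss, $\lim_{b\to0}V(b)/V_0(b)<1$ for every non-uniform prior.
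\end{proposition}

The same comparison identifies the source of any gain.

\begin{corollary}\label{cor:large}
Consider communication equilibria along a sequence $b\to0$ such that $L/b$ converges to a limit below $\kappa_0$. For some $\eta>0$, the set $\{\A\mu_0\ge1+\eta\}$, which lies at a positive distance from the diagonal, accounts for a share of $L$ that is bounded away from zero.
\end{corollary}

Refining or rearranging small errors thus cannot beat the best partition at first order. The direction of the useful errors depends on the prior. For example, take quadratic loss and $f\propto e^{\lambda\theta}$. Then $\A\mu_0-1=2(\mu_0'(\theta)-\mu_0[a,\theta])$, and $\mu_0$ is strictly convex if $\lambda>0$ and strictly concave if $\lambda<0$. The gain must come from recommendations that are too low in the first case and too high in the second.

\section{Optimal Errors under Quadratic Loss}

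We now assume quadratic loss and ask when the mediator of Proposition~\ref{prop:top} is optimal. The answer depends on
\begin{equation}\label{eq:gamma}
\gamma(\theta)\equiv\int_0^1x^2\,\frac{f\big(1-(1-\theta)x\big)}{f(\theta)}\,dx,
\end{equation}
which compares the density above $\theta$ with the density at $\theta$. To describe where losses occur, let $\Gamma_b$ be the measure $b^{-1}(a-\theta)^2\,\pi_\theta(da)f(\theta)\,d\theta$ on $[0,1]^2$. Its total mass is $L/b$.

\begin{proposition}\label{prop:closed}
With quadratic loss:
\begin{itemize}
\item[(i)] $\kappa\le2\E[\theta(1-\theta)]$, with equality if and only if $\gamma$ is nondecreasing.
\item[(ii)] If $(1-\theta)f'(\theta)/f(\theta)$ is nondecreasing, as it is for every nonincreasing log-convex density, then $\gamma$ is nondecreasing. If it is strictly increasing, then $\gamma'>0$ on $[0,1)$.
\item[(iii)] If $\gamma'>0$ on $[0,1)$, then along any sequence of communication equilibria with $b\to0$ and $L/b\to\kappa$, the measures $\Gamma_b$ converge weakly to $\delta_1(da)\,2\theta(1-\theta)f(\theta)\,d\theta$.
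\end{itemize}
\end{proposition}

For these priors, the rule \eqref{eq:q} is optimal to first order even though it depends on the prior only through the cutoff $t$. Under the condition in part (iii), every first-order optimal mediator distributes its losses in the same way. The improvement over cheap talk can be large.

\begin{corollary}\label{cor:ratio}
With quadratic loss and $f(\theta)\propto(\theta+s)^{-3}$, where $s>0$,
\[
\lim_{b\to0}\frac{V_0(b)}{V(b)}=\frac23\cdot\frac{(1+s)\log(1+1/s)-1}{1+2s-2s(1+s)\log(1+1/s)}.
\]
This ratio is about $1.62$ at $s=0.1$ and tends to infinity as $s\to0$.
\end{corollary}

Finally, consider the noisy talk of Blume, Board and Kawamura (2007). With some probability, the sender's message is replaced by an independent draw from a fixed distribution, and the receiver cannot tell whether this has happened. In the uniform-quadratic example, a suitable noise level attains the mediated optimum. That equivalence does not extend, because optimal errors must occur at a rate that depends on the report.

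\begin{corollary}\label{cor:noise}
With quadratic loss and $\gamma'>0$ on $[0,1)$, every family of noisy-talk equilibria has $\liminf_{b\to0}L/b>\kappa$, however the noise probability and the noise distribution vary with $b$.
\end{corollary}

\section{Conclusion}

When interests are close, a mediator does best by keeping messages precise and paying for credibility with rare, large errors. These errors serve as a lying cost that requires neither transfers nor verification of the state. A linear program identifies the cheapest errors and gives the exact first-order loss in every smooth Crawford--Sobel model. It also shows that the near-equivalence of cheap talk and mediation in the uniform-quadratic example holds, for given preferences, under at most one prior.

Several questions remain. We have not found the optimum at a fixed positive bias. Our proofs use a bounded state space and a positive density, so they do not cover a Gaussian state. We also do not know how much of the first-order gain can be obtained by conversation without a mediator.

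\section*{Appendix A: Omitted Proofs}

Throughout, $K$ denotes a positive constant that may change from line to line and does not depend on $b$ or on the equilibrium. Integrals without limits are over $[0,1]$. On $[0,1]^2$, the ratios $\ell/(a-\theta)^2$ and $\ell_a/(a-\theta)$ lie between $1/K$ and $K$, and $|v|\le K|a-\theta|$.

\pf{Proposition \ref{prop:top}}
Any recommendation other than $a^*$ equals the state and is obeyed. The action $a^*=t+2b$ is obeyed if $\int q(\theta)(a^*-\theta)f\,d\theta=0$, that is, if
\[
\frac{2b}{t}\int_0^t\theta f\,d\theta+\int_t^1(t+2b-\theta)f\,d\theta=0.
\]
The left side is continuous in $t$, tends to $2b-\E[\theta]<0$ as $t\to0$, and is positive at $t=1-2b$. Hence a solution exists.

The function $q$ increases from $q(0)=0$ to $q(t)=1$ and satisfies $q'(r)(a^*-r)(t-r)=2b(1-q(r))$ on $[0,t)$. By \eqref{eq:split}, this is the condition $W_r(r,r)=0$. For $r<t$ we also have $W_{r\theta}=-2(1-q)-2q'(a^*-r)\le0$. Thus $W_r(r,\theta)\le0$ for $r<\theta$ and $W_r(r,\theta)\ge0$ for $r>\theta$. Since $W$ is continuous in $r$ and constant for $r\ge t$, honesty is optimal.

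For $\theta\le a^*$, we have $q(\theta)(a^*-\theta)\le2b$. Obedience then gives $\int_{a^*}^1(\theta-a^*)f\,d\theta\le2b$, so $1-a^*$ and $1-t$ are $O(\sqrt b)$. Therefore
\[
L=\frac{2b}{t}\int_0^t\theta(a^*-\theta)f\,d\theta+\int_t^1(a^*-\theta)^2f\,d\theta=2b\,\E[\theta(1-\theta)]+O(b^{3/2}).\quad\Box
\]

\pf{Lemma \ref{lem:id}}
The bound on $C$ follows from $\ell^b\ge(a-\theta)^2/K-Kb|a-\theta|$.

By honesty, $C$ is the minimum of the uniformly Lipschitz functions $\int\ell^b(a,\cdot)\,\pi_r(da)$, and is therefore Lipschitz. The function with $r=\theta$ touches $C$ from above at $\theta$. Hence $C'(\theta)=\int\ell^b_\theta(a,\theta)\,\pi_\theta(da)$ at every interior point of differentiability. Integrating $\mu fC'$ by parts,
\begin{equation}\label{eq:parts}
-\E\Big[\frac{(\mu f)'(\theta)}{f(\theta)}\,\ell^b+\mu(\theta)\,\ell^b_\theta\Big]=\mu(0)f(0)C(0)-\mu(1)f(1)C(1).
\end{equation}
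Differentiating $v(\theta,\theta,b)=0$ gives $v_\theta=-v_a$ on the diagonal. Consequently,
\[
\ell^b=\ell+O(b|a-\theta|),\qquad\ell^b_\theta=\ell_\theta+b\beta(\theta)+O(b|a-\theta|+b^2).
\]
Obedience gives $\E[\mu(a)\ell_a]=0$. Substituting these facts into \eqref{eq:parts}, and using \eqref{eq:A1} and $\E|a-\theta|\le K\sqrt L$, yields \eqref{eq:id}. $\Box$

\pf{Proposition \ref{prop:main}}
The proof has four parts. We bound $V$ from below, construct a family of mediators, apply duality to the best member of the family, and smooth the resulting multiplier.

\medskip\noindent\textit{Part 1: Lower bound.}
For $\mu\in\M$, Lemma~\ref{lem:id} gives
\[
L\ge\E[\ell\,\A\mu]\ge b\int\mu\beta f\,d\theta-K(b\sqrt L+b^2).
\]
The last term is $o(b)$ along any sequence with $L=O(b)$. Hence $\liminf V(b)/b\ge\kappa$. Small positive multiples of $1-\theta$ belong to $\M$, so $\kappa>0$.

\medskip\noindent\textit{Part 2: A family of mediators.}
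Let $\mathcal K$ be the cone of nonnegative smooth functions $k(x,\theta)$ with compact support in $(0,1)^2$. For $k\in\mathcal K$ and $c\in\mathbb R$, define
\begin{align*}
R(\theta)&\equiv\int k_\theta(x,\theta)\ell(x,\theta)\,dx-\frac1{f(\theta)}\int k(\theta,u)\ell_a(\theta,u)f(u)\,du,\\
Q(\theta)&\equiv c+\int_0^\theta\frac{\beta(u)-R(u)}{\ell(1,u)}\,du\qquad(\theta<1),\\
J(k,c)&\equiv\iint k(x,\theta)\ell(x,\theta)f(\theta)\,dx\,d\theta+\int Q(\theta)\ell(1,\theta)f(\theta)\,d\theta.
\end{align*}
Fix $(k,c)$ with $Q>0$ on $[0,1)$. We construct communication equilibria with $L/b\to J(k,c)$. Choose $\tau<1$ such that $k$ is supported in $(0,\tau)^2$.

\smallskip\noindent\textit{(a) Lotteries.}
For $x\in[0,1]$, let $\alpha_b(x)\in[0,1]$ be the solution $a$ of
\begin{equation}\label{eq:alpha}
\tfrac12f(x)\,\ell_a(a,x)+b\int k(x,u)\,\ell_a(a,u)f(u)\,du=0.
\end{equation}
By the implicit function theorem, $\alpha_b(x)$ is smooth in $(x,b)$ up to $b=0$. It equals $x$ if $b=0$ or $x\ge\tau$, and
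\[
\dot\alpha(x)\equiv\frac{\partial\alpha_b(x)}{\partial b}\Big|_{b=0}=-\frac{2\int k(x,u)\ell_a(x,u)f(u)\,du}{f(x)\,\ell_{aa}(x,x)}.
\]
Take $a^*\in[1-b^{1/3},1]$ and a function $q$, both specified below. After a report $r$, the mediator proceeds as follows:
\begin{itemize}
\item It draws a label $x$ with sub-probability density $b\,k(x,r)$. If $r\le\tau$, it also assigns the label $x=r$ with probability $1/2$. Whenever it assigns a label $x$, it recommends $\alpha_b(x)$.
\item With probability $q(r)$, it recommends $a^*$.
\item With the remaining probability, it recommends $r$.
\end{itemize}
The loss of type $\theta$ from reporting $r$ is
\[
W(r,\theta)=\ell^b(r,\theta)+bN_b(r,\theta)+q(r)\big[\ell^b(a^*,\theta)-\ell^b(r,\theta)\big],
\]
where
\[
N_b(r,\theta)\equiv\int k(x,r)\big[\ell^b(\alpha_b(x),\theta)-\ell^b(r,\theta)\big]dx+\frac{\ell^b(\alpha_b(r),\theta)-\ell^b(r,\theta)}{2b}.
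\]
The function $N_b$ vanishes for $r\ge\tau$ and is smooth in $(r,\theta,b)$ up to $b=0$, with
\[
N_0(r,\theta)=\int k(x,r)[\ell(x,\theta)-\ell(r,\theta)]\,dx+\tfrac12\dot\alpha(r)\ell_a(r,\theta).
\]
Let $R_b(\theta)\equiv\partial_rN_b(r,\theta)|_{r=\theta}$ and $\beta_b(\theta)\equiv v_a(\theta,\theta,b)$. Since $\ell(\theta,\theta)=\ell_a(\theta,\theta)=0$, we have $R_0=R$. Thus $R_b\to R$ and $\beta_b\to\beta$ uniformly.

\smallskip\noindent\textit{(b) The lying cost.}
Write $\ell^b(a^*,\theta)=(a^*-\theta)D(\theta)$, where
\[
D(\theta)=(a^*-\theta)e^{m(a^*,\theta)}-b\,\tilde v(a^*,\theta,b)
\]
and $\tilde v\equiv v/(a-\theta)$ is smooth with $\tilde v(\theta,\theta,0)=\beta(\theta)$. There is a constant $K_1$ such that $D(\theta)\ge(a^*-\theta)/K$ whenever $a^*-\theta\ge K_1b$. On $[a^*-K_1b,a^*]$, for small $b$, we have $D'<0$ and $D(a^*)<0$. Hence $D$ has exactly one zero $t$ in $[0,a^*)$. This zero is simple and continuous in $a^*$, it satisfies $a^*-t\le K_1b$, and $\ell^b(a^*,\cdot)>0$ on $[0,t)$.

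On $[0,t)$, let $q$ solve the linear equation
\begin{equation}\label{eq:ode}
\ell^b(a^*,\theta)\,q'(\theta)=b\big[(1-q(\theta))\beta_b(\theta)-R_b(\theta)\big],\qquad q(0)=bc,
\end{equation}
and set $q=1$ on $[t,1]$. For each $\bar\theta<1$, the coefficients of the equation for $q/b$ converge uniformly on $[0,\bar\theta]$. Therefore $q/b\to Q$ in $C^1[0,\bar\theta]$, uniformly over the allowed values of $a^*$. In particular, for small $b$, we have $q>0$ and $q,q'=O(b)$ on $[0,\tau]$. On $[\tau,t)$, where $R_b=0$,
\[
1-q(\theta)=(1-q(\tau))\exp\Big(-b\int_\tau^\theta\frac{\beta_b(u)}{\ell^b(a^*,u)}\,du\Big).
\]
The integral diverges as $\theta\uparrow t$, so $q$ increases continuously to $1$. All the probabilities in (a) are therefore nonnegative. Moreover,
\begin{equation}\label{eq:qbound}
q(\theta)\le\frac{Kb}{a^*-\theta}\qquad\text{for all }\theta<a^*.
\end{equation}
This is immediate if $\theta\le\tau$ or $a^*-\theta\le K_1b$. In the remaining range, it follows by integrating $q'(u)\le Kb/(a^*-u)^2$ from $\tau$ to $\theta$.

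\smallskip\noindent\textit{(c) Honesty.}
Equation \eqref{eq:ode} says that $W_r(r,r)=0$ for $r<t$. For these $r$ and every $\theta$,
\[
W_{r\theta}=(1-q)\,\ell^b_{a\theta}(r,\theta)+b\,\partial_r\partial_\theta N_b+q'\big[\ell^b_\theta(a^*,\theta)-\ell^b_\theta(r,\theta)\big].
\]
If $r\le\tau$, this equals $\ell_{a\theta}(r,\theta)+O(b)<0$. If $\tau<r<t$, the middle term vanishes and the other two are nonpositive, because $q'\ge0$ and $r<a^*$. Hence $W_r(r,\theta)\le0$ for $r<\theta$ and $W_r(r,\theta)\ge0$ for $r>\theta$. Since $W$ is continuous in $r$ and constant for $r\ge t$, every type prefers to report honestly.

\smallskip\noindent\textit{(d) Obedience.}
By \eqref{eq:alpha}, $\alpha_b(x)$ is optimal given the label $x$. A recommendation equal to the state is also optimal. It remains to choose $a^*$ so that
\[
\Psi(a^*)\equiv\int q(\theta)\,\ell_a(a^*,\theta)f(\theta)\,d\theta=0,
\]
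where $q$ depends on $a^*$. The function $\Psi$ is continuous, by continuous dependence in \eqref{eq:ode} and dominated convergence. By \eqref{eq:qbound}, states below $a^*$ contribute a positive amount of at most $Kb$. States above $a^*$ contribute at most $-(1-a^*)^2/K$. Thus $\Psi(1)>0>\Psi(1-b^{1/3})$ for small $b$, and a zero exists. At any zero, $1-a^*=O(\sqrt b)$.

The joint law of $(a,\theta)$ is a sum of three measures, under each of which $\ell_a$ has zero conditional mean given $a$. Obedience therefore holds when the receiver sees only the recommendation.

\smallskip\noindent\textit{(e) Loss.}
The labels contribute $b\iint k\ell f+O(b^2)$ to $L$. States above $a^*$ contribute $O(b^{3/2})$. For $\theta<a^*$, the quantity $q(\theta)\ell(a^*,\theta)/b$ is bounded, by \eqref{eq:qbound}, and it converges pointwise to $Q(\theta)\ell(1,\theta)$. Dominated convergence gives $L/b\to J(k,c)$. These equilibria also have the last property stated in part (ii) of the proposition.

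\medskip\noindent\textit{Part 3: Duality.}
Let $\tilde Q(\theta)\equiv(1-\theta)Q(\theta)$. Because $R$ vanishes near $1$, the function $\tilde Q$ extends continuously to $[0,1]$, with $\tilde Q(1)=\beta(1)e^{-m(1,1)}>0$ for every $(k,c)$. Define
\[
J^*\equiv\inf\{J(k,c):k\in\mathcal K,\ c\in\mathbb R,\ \tilde Q\ge0\}.
\]
At $(k,c)=(0,1)$, we have $\tilde Q>0$ on $[0,1]$, so $0\le J^*<\infty$. Raising $c$ slightly makes any feasible $Q$ strictly positive. Parts 1 and 2 therefore give
\[
\kappa\le\liminf V(b)/b\le\limsup V(b)/b\le J^*.
\]
The proposition follows once we show that $J^*\le\kappa$.

We use the Lagrange multiplier theorem (Luenberger 1969, Section 8.3, Theorem 1), in the following form. Suppose that an affine functional on a convex set is minimized subject to the nonnegativity of an affine map into $C[0,1]$. If the infimum is finite and the map is strictly positive at some point, then the infimum equals the unconstrained infimum of the Lagrangian for some positive linear functional on $C[0,1]$. Hence there is a finite nonnegative measure $\nu$ on $[0,1]$ such that
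\begin{equation}\label{eq:lag}
J(k,c)-\int_{[0,1]}\tilde Q\,d\nu\ge J^*\qquad\text{for all }k\in\mathcal K,\ c\in\mathbb R.
\end{equation}
On $[0,1)$, define a signed measure $\xi$ and a function $\mu$ by
\[
\xi(d\theta)\equiv\ell(1,\theta)f(\theta)\,d\theta-(1-\theta)\,\nu(d\theta),\qquad\mu(\theta)\equiv\frac{\xi((\theta,1))}{\ell(1,\theta)f(\theta)}.
\]
Since $\int_{[0,1)}(1-\theta)^{-1}|\xi|(d\theta)<\infty$, the function $\mu$ is integrable. By Fubini's theorem, the left side of \eqref{eq:lag} equals
\[
c\,\xi([0,1))+\int\mu\beta f\,d\theta-\tilde Q(1)\,\nu(\{1\})+\Big[\iint k\ell f-\int R\mu f\,d\theta\Big].
\]
The term in brackets is linear in $k$. Because $c$ is unrestricted and $\mathcal K$ is a cone, we conclude that $\xi([0,1))=0$, that the term in brackets is nonnegative for all $k\in\mathcal K$, and that
\begin{equation}\label{eq:value}
\int\mu\beta f\,d\theta\ge J^*.
\end{equation}

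We record three properties of $\mu$.
\begin{itemize}
\item[(P1)] The function $\mu$ is right-continuous, and $\mu(0)=\nu(\{0\})/(\ell(1,0)f(0))\ge0$. This follows from $\xi([0,1))=0$.
\item[(P2)] We have $\mu(\theta)\le K(1-\theta)$, because $\nu\ge0$.
\item[(P3)] As $\varepsilon\to0$, $\varepsilon\sup_{[0,1-\varepsilon]}|\mu|\to0$. Indeed, $(1-\theta)|\mu(\theta)|\le K(1-\theta)^2+K\nu((\theta,1))$, which is bounded and tends to zero as $\theta\to1$.
\end{itemize}

Let $\mathcal D\subset\mathcal K$ consist of the functions whose support does not meet the diagonal. Put $A\equiv f'(\theta)/f(\theta)+m_\theta$ and $B\equiv m_a$. For $\varphi\in\mathcal D$, take $k=\varphi/(\ell f)$. Then $k_\theta\ell f=\varphi_\theta-\varphi(\ell_\theta/\ell+f'/f)$, and nonnegativity of the term in brackets becomes
\begin{equation}\label{eq:weak}
\iint\Big\{\varphi-\mu(\theta)\varphi_\theta+\varphi\big(2\mu[a,\theta]+A\mu(\theta)+B\mu(a)\big)\Big\}\,da\,d\theta\ge0\quad\text{for all }\varphi\in\mathcal D.
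\end{equation}
For a $C^1$ function $\mu$, the left side is $\iint\varphi\,(1-\A\mu)$, by \eqref{eq:A2}. Thus \eqref{eq:weak} is the weak form of $\A\mu\le1$.

\medskip\noindent\textit{Part 4: Smoothing.}
For small $\varepsilon>0$, let $\rho$ be a smooth probability density supported in $[\varepsilon,2\varepsilon]$. For $s$ in this interval, let $T_s\theta\equiv s+(1-3\varepsilon)\theta$. Then $T_s$ maps $[0,1]$ into $[\varepsilon,1-\varepsilon]$ and moves points by at most $2\varepsilon$. The function
\[
\mu_\varepsilon(\theta)\equiv\frac1{1-3\varepsilon}\int\mu(T_s\theta)\rho(s)\,ds
\]
is smooth on $[0,1]$. Given $\varphi\in\mathcal D$, apply \eqref{eq:weak} to $\varphi(T_s^{-1}a,T_s^{-1}\theta)$, which also belongs to $\mathcal D$. Changing variables and integrating against $\rho$ gives $\iint\varphi\,(1-\A\mu_\varepsilon+E_\varepsilon)\ge0$, where
\begin{align*}
E_\varepsilon(a,\theta)\equiv\int\Big\{&\mu(T_s\theta)\Big[A(T_sa,T_s\theta)-\frac{A(a,\theta)}{1-3\varepsilon}\Big]\\
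&+\mu(T_sa)\Big[B(T_sa,T_s\theta)-\frac{B(a,\theta)}{1-3\varepsilon}\Big]\Big\}\rho(s)\,ds.
\end{align*}
Since $A$ and $B$ are Lipschitz, (P3) gives $\sup|E_\varepsilon|\to0$. By continuity, $\A\mu_\varepsilon\le1+o(1)$ uniformly on $[0,1]^2$. Properties (P1) and (P2) give $\mu_\varepsilon(0)\ge-o(1)$ and $\mu_\varepsilon(1)\le o(1)$. A change of variables and dominated convergence give $\int\mu_\varepsilon\beta f\to\int\mu\beta f$.

Choose $\delta>0$ so small that $\mu^\circ\equiv\delta(1-2\theta)$ satisfies $\A\mu^\circ\le1/2$, and note that $\mu^\circ(0)>0>\mu^\circ(1)$. For each $\eta\in(0,1)$, the function $(1-\eta)\mu_\varepsilon+\eta\mu^\circ$ then belongs to $\M$ for all small $\varepsilon$. Letting $\varepsilon\to0$ and then $\eta\to0$, we obtain $\kappa\ge J^*$ from \eqref{eq:value}. $\Box$

\pf{Lemma \ref{lem:cs}}
Because $g(\theta)=2f(\theta)e^{m(\theta,\theta)}$, equation \eqref{eq:A2} gives
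\begin{equation}\label{eq:diag}
\A\mu(\theta,\theta)=-3\mu'-\frac{g'}{g}\,\mu=-3g^{-1/3}\big(g^{1/3}\mu\big)'.
\end{equation}
Hence $\A\mu_0=1$ on the diagonal.

Consider unmediated equilibria with $L=O(b)$. A cell of length $h$ contains its own action and contributes at least $h^3/K$ to $L$. Therefore $|a-\theta|\to0$ uniformly, and Lemma~\ref{lem:id} gives
\begin{equation}\label{eq:csid}
(1+o(1))L=\kappa_0b+\mu_0(0)f(0)C(0)+o(b).
\end{equation}
Since $C(0)\ge-Kb^2$, it follows that $\liminf V_0(b)/b\ge\kappa_0$.

Chen, Kartik and Sobel (2008, Proposition 1) show that the Crawford--Sobel game has an equilibrium in which the lowest type weakly prefers her outcome to being identified. In our notation, $C(0)\le\ell^b(0,0)=0$. By \eqref{eq:csid}, it suffices to show that these equilibria have $L=O(b)$. Let $\hat\mu(\theta)\equiv e^{-n\theta}-e^{-n}$, with $n\ge1+\sup|f'/f+m_a+m_\theta|$. From \eqref{eq:A1},
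\[
\A\hat\mu=-\hat\mu'(\theta)-\Big(\frac{f'}{f}+m_a+m_\theta\Big)\hat\mu(\theta)-\big(\hat\mu(a)-\hat\mu(\theta)\big)\frac{\ell_a}{\ell}\ge e^{-n},
\]
because $\hat\mu$ is decreasing and $\ell_a$ has the sign of $a-\theta$. Applying Lemma~\ref{lem:id} to $\hat\mu$, with $C(0)\le0$ and $\hat\mu(1)=0$, gives $L=O(b)$. $\Box$

\pf{Proposition \ref{prop:gap}}
We begin with an observation that is also used later.

\smallskip\noindent\textit{Observation.} Let $\bar\mu\in C^1[0,1]$ satisfy $\bar\mu(0)\ge0=\bar\mu(1)$, and suppose that $\mu\le\bar\mu$ for every $\mu\in\M$. Then $\kappa\le\int\bar\mu\beta f$, with equality if and only if $\A\bar\mu\le1$.

\smallskip
The inequality and the ``if'' direction are immediate. Suppose that equality holds. Since $\beta f\ge1/K$, any maximizing sequence in $\M$ converges to $\bar\mu$ in $L^1$. Each of its members satisfies \eqref{eq:weak}. This inequality is preserved under $L^1$ convergence, because $\varphi$ vanishes near the diagonal. Thus $\A\bar\mu\le1$ off the diagonal, and everywhere by continuity.

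\smallskip
(i) For $\mu\in\M$, integrating \eqref{eq:diag} from $\theta$ to $1$ and using $\mu(1)\le0$ gives $\mu\le\mu_0$. Apply the observation with $\bar\mu=\mu_0$.

(ii) If $\kappa=\kappa_0$, then for each $\theta\in(0,1)$ the function $\A\mu_0(\cdot,\theta)$ has an interior maximum at $a=\theta$. Differentiating \eqref{eq:A2} in $a$ gives
\begin{equation}\label{eq:second}
\mu_0''+m_a\,\mu_0'+(m_{aa}+m_{a\theta})\,\mu_0=0,
\end{equation}
where the coefficients are evaluated at $(\theta,\theta)$. By \eqref{eq:mu0}, $\mu_0(1)=0$ and $\mu_0'(1)=-1/3$. Neither the equation nor these conditions involve $f$, so $\ell$ determines $\mu_0$. Since $\mu_0>0$ on $[0,1)$, equation \eqref{eq:diag} then determines $g'/g=-(1+3\mu_0')/\mu_0$, and hence $f$.

(iii) Here $m$ is an even function of $a-\theta$, so \eqref{eq:second} reads $\mu_0''=0$. If $\kappa=\kappa_0$, it follows that $\mu_0=(1-\theta)/3$, that $g$ is constant, and that $f$ is uniform. For a uniform prior, \eqref{eq:A1} gives
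\[
\A\mu_0(a,\theta)=\frac13+\frac{xH'(x)}{3H(x)},\qquad x=|a-\theta|.
\]
The claim now follows from (i). The last statement of the proposition follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:cs}. $\Box$

\pf{Corollary \ref{cor:large}}
Let $\kappa_1<\kappa_0$ be the limit of $L/b$, and choose $\eta>0$ with $(1+\eta)\kappa_1<\kappa_0$. The set $S\equiv\{\A\mu_0\ge1+\eta\}$ is compact and does not meet the diagonal. By Lemma~\ref{lem:id},
\[
\kappa_0b-o(b)\le\E[\ell\,\A\mu_0]\le(1+\eta)L+K\,\E[\ell\,\mathbf 1_S].
\]
Hence $\liminf\E[\ell\,\mathbf 1_S]/b>0$. $\Box$

\pf{Proposition \ref{prop:closed}}
For a smooth function $\psi$ on $[0,1]$, define
\[
\mu_\psi(\theta)\equiv\frac{\int_\theta^1\psi(u)(1-u)^2f(u)\,du}{(1-\theta)^2f(\theta)}.
\]
The substitution $u=1-(1-\theta)x$ shows that $\mu_\psi$ is smooth on $[0,1]$ with $\mu_\psi(1)=0$. For any $\mu\in C^1[0,1]$ and $\theta<1$,
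\begin{equation}\label{eq:topA}
\A\mu(1,\theta)=-\frac{\big((1-\theta)^2\mu f\big)'}{(1-\theta)^2f}-\frac{2\mu(1)}{1-\theta}.
\end{equation}
This identity and Fubini's theorem give
\begin{equation}\label{eq:psi}
\A\mu_\psi(1,\theta)=\psi(\theta),\qquad2\int\mu_\psi f\,d\theta=2\int\psi(\theta)\,\theta(1-\theta)f(\theta)\,d\theta.
\end{equation}
Write $\mu_1=(1-\theta)\gamma$ for the case $\psi\equiv1$.

(i) For $\mu\in\M$, integrating \eqref{eq:topA} with $\mu(1)\le0$ gives $\mu\le\mu_1$. Moreover,
\begin{equation}\label{eq:slack}
1-\A\mu_1(a,\theta)=2\big(\mu_1[a,\theta]-\mu_1[1,\theta]\big)=2(1-a)\,\gamma[a,\theta].
\end{equation}
This is nonnegative everywhere if and only if $\gamma$ is nondecreasing. Apply the observation in the proof of Proposition~\ref{prop:gap} with $\bar\mu=\mu_1$.

(ii) Let $\zeta(\theta)\equiv(1-\theta)f'(\theta)/f(\theta)$ and $u=1-(1-\theta)x\ge\theta$. Then
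\[
\frac{\partial}{\partial\theta}\log\frac{f(u)}{f(\theta)}=\frac{\zeta(u)-\zeta(\theta)}{1-\theta},
\]
and both claims about $\gamma$ follow by differentiating \eqref{eq:gamma}. If $f$ is nonincreasing and log-convex, then $f'/f$ is nonpositive and nondecreasing, so $\zeta$ is nondecreasing.

(iii) By Lemma~\ref{lem:id} and part (i),
\[
\int(1-\A\mu_1)\,d\Gamma_b+\mu_1(0)f(0)\,\frac{C(0)}{b}=\frac Lb-\kappa+o(1)\longrightarrow0.
\]
The first term is nonnegative and the second is at least $-Kb$, so both tend to zero. Since $\mu_1(0)>0$, we get $C(0)=o(b)$. The measures $\Gamma_b$ have bounded mass on a compact set. Let $\Gamma$ be any weak limit point. By \eqref{eq:slack}, $1-\A\mu_1>0$ whenever $a<1$, so $\Gamma$ is carried by $\{a=1\}$. Applying Lemma~\ref{lem:id} to $\mu_\psi$ and using \eqref{eq:psi}, we obtain
\[
\int\psi(\theta)\,d\Gamma=2\int\psi(\theta)\,\theta(1-\theta)f(\theta)\,d\theta
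\]
for every smooth $\psi$. This identifies $\Gamma$. $\Box$

\pf{Corollary \ref{cor:ratio}}
The density is decreasing and log-convex, so Proposition~\ref{prop:closed} applies. Let $d\equiv1+s$ and $Z\equiv\int_s^du^{-3}du$. Then
\begin{align*}
Z\kappa&=2\int_s^d\frac{(u-s)(d-u)}{u^3}\,du=\frac{s+d-2sd\log(d/s)}{sd},\\
Z\kappa_0&=\frac23\int_s^d\frac{\log(d/u)}{u^2}\,du=\frac23\cdot\frac{d\log(d/s)-1}{sd}.
\end{align*}
Dividing gives the formula. $\Box$

\pf{Corollary \ref{cor:noise}}
A noisy-talk equilibrium induces a communication equilibrium with $\pi_\theta=(1-\epsilon)\sigma_\theta+\epsilon G$. Here $\epsilon$ is the noise probability, $G$ is a distribution of actions that does not depend on $\theta$, and $\sigma_\theta$ is the distribution of the action when the message of type $\theta$ gets through. By Proposition~\ref{prop:main}, if the claim fails then $L/b\to\kappa$ along some sequence $b\to0$.

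Since $L\ge\epsilon\,\mathrm{Var}(\theta)$, we have $\epsilon=O(b)$. Passing to a subsequence, $(\epsilon/b)G$ converges weakly to a finite measure $G_0$. Each type sends only messages that lead to her most preferred available actions. By single crossing, higher types therefore induce weakly higher actions. If some type $\theta\le1/2$ induced an action above $3/4$, all types in $(1/2,5/8)$ would do so, and $L$ would be bounded away from zero.

For small $b$, actions above $3/4$ thus reach types below $1/2$ only through noise. On the set $\{a>3/4,\ \theta<1/2\}$, the limit of $\Gamma_b$ is then $(a-\theta)^2G_0(da)f(\theta)\,d\theta$. Proposition~\ref{prop:closed}(iii) requires $G_0(\{1\})(1-\theta)^2=2\theta(1-\theta)$ for almost all $\theta<1/2$, which is impossible. $\Box$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
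\item Austen-Smith, D. and J. S. Banks (2000). Cheap talk and burned money. \textit{Journal of Economic Theory} 91, 1--16.
\item Bertomeu, J. and E. Cheynel (2026). Truth and deception. arXiv:2610.28783.
\item Blume, A., O. J. Board, and K. Kawamura (2007). Noisy talk. \textit{Theoretical Economics} 2, 395--440.
\item Chen, Y., N. Kartik, and J. Sobel (2008). Selecting cheap-talk equilibria. \textit{Econometrica} 76, 117--136.
\item Crawford, V. P. and J. Sobel (1982). Strategic information transmission. \textit{Econometrica} 50, 1431--1451.
\item Dai, Y. and A. Merotto (2026). When is mediated communication possible? arXiv:2611.10300.
\item Dilm\'e, F. (2022). Strategic communication with a small conflict of interest. \textit{Games and Economic Behavior} 134, 1--19.
\item Forges, F. (1986). An approach to communication equilibria. \textit{Econometrica} 54, 1375--1385.
\item Goltsman, M., J. H\"orner, G. Pavlov, and F. Squintani (2009). Mediation, arbitration and negotiation. \textit{Journal of Economic Theory} 144, 1397--1420.
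\item Ivanov, M. (2010). Communication via a strategic mediator. \textit{Journal of Economic Theory} 145, 869--884.
\item Ivanov, M. (2014). Beneficial mediated communication in cheap talk. \textit{Journal of Mathematical Economics} 55, 129--135.
\item Kartik, N. (2009). Strategic communication with lying costs. \textit{Review of Economic Studies} 76, 1359--1395.
\item Kartik, N., M. Ottaviani, and F. Squintani (2007). Credulity, lies, and costly talk. \textit{Journal of Economic Theory} 134, 93--116.
\item Kov\'a\v{c}, E. and T. Mylovanov (2009). Stochastic mechanisms in settings without monetary transfers: The regular case. \textit{Journal of Economic Theory} 144, 1373--1395.
\item Krishna, V. and J. Morgan (2004). The art of conversation: Eliciting information from experts through multi-stage communication. \textit{Journal of Economic Theory} 117, 147--179.
\item Luenberger, D. G. (1969). \textit{Optimization by Vector Space Methods}. New York: Wiley.
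\item Mitusch, K. and R. Strausz (2005). Mediation in situations of conflict and limited commitment. \textit{Journal of Law, Economics, and Organization} 21, 467--500.
\item Myerson, R. B. (1982). Optimal coordination mechanisms in generalized principal--agent problems. \textit{Journal of Mathematical Economics} 10, 67--81.
\item Salamanca, A. (2021). The value of mediated communication. \textit{Journal of Economic Theory} 192, 105191.
\item Spector, D. (2000). Pure communication between agents with close preferences. \textit{Economics Letters} 66, 283--287.
\end{list}

\end{document}
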